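\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Na}{\mathcal{N}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

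\title[A Hilbert--Schmidt proof of Sinkhorn stability]{A Hilbert--Schmidt proof of the exponential stability of Sinkhorn semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akyildiz, Del Moral and Miguez proved that Sinkhorn iterations converge exponentially fast, in weighted norms and in relative entropy, for a large class of unbounded costs. Their proof rests on Lyapunov drift and local minorization conditions. We give a short proof that uses neither. The densities of the Sinkhorn bridges are dominated by a single square integrable function, and they converge in Hilbert--Schmidt norm. Their limit is a positive kernel that strictly contracts centered functions. Since the same densities carry the marginal error from one iteration to the next, this error decays exponentially.

The argument requires no topology on the state spaces, and it gives every rate larger than the maximal correlation of the Schr\"odinger bridge. It also enlarges the range of admissible weights, up to an endpoint at which the estimate can fail.
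\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropic optimal transport}

We use the framework of \cite{adm}. On two $\sigma$-finite measure spaces $(\XX,\lambda)$ and $(\YY,\nu)$, we are given two probability measures and a Markov transition,
$$
\lambda_U(dx)=e^{-U(x)}\lambda(dx),\qquad \nu_V(dy)=e^{-V(y)}\nu(dy),\qquad \Qa(x,dy)=e^{-W(x,y)}\nu(dy),
$$
where $U,V,W$ are real measurable functions. Put $\Pa_0(d(x,y))=\lambda_U(dx)\Qa(x,dy)$, and write $\Pi_{U,V}$ for the set of couplings of $\lambda_U$ and $\nu_V$. The Schr\"odinger bridge $\PP$ is the minimizer over $\Pi_{U,V}$ of the relative entropy $\Ent(\,\cdot\,|\,\Pa_0)$. As in \cite{adm}, it is a standing assumption that this entropy is finite for at least one coupling.

Throughout, the cost $W$ is bounded from below by a real number $W_\star$. It enters our hypotheses through its two averages
$$
W^V(x)=\int W(x,y)\,\nu_V(dy)\quad\text{and}\quad W_U(y)=\int W(x,y)\,\lambda_U(dx).
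$$

\subsection{Background}

For bounded costs, the exponential convergence of Sinkhorn's algorithm follows from Hilbert's projective metric \cite{franklin,chen} or from strong convexity of the dual problem \cite{carlier,el}. For unbounded costs, compactness arguments give convergence without a rate \cite{ruschendorf,nw}, and exponential moments give polynomial rates \cite{gn}. Exponential rates have been obtained under log-concavity type assumptions \cite{cdg,ccgt}, and for light tailed marginals by a modified projective metric \cite{eckstein}.

Our subject is the theorem of Akyildiz, Del Moral and Miguez \cite[Theorems 2.3 and 4.8]{adm}, which gives exponential rates when $U$ and $V$ grow faster than suitable multiples of $W^V$ and $W_U$. Their method is also presented in the review \cite{dj}. It derives drift inequalities for the Sinkhorn transitions and minorization conditions on compact sub-level sets, and then invokes a Harris-type contraction theorem in weighted total variation. Commutation formulae and backward semigroups transfer the result to the densities.

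The ingredients of our proof have other origins. The a priori bounds of Lemma~\ref{lem-bounds} are standard; see \cite[Section 6]{nutz}, \cite{nw} and \cite[Lemma D.4]{adm}. Compactness was applied to Sinkhorn iterates in \cite{ruschendorf,nw}, and the identification of the limit is Csisz\'ar's argument \cite{csiszar}. That the Sinkhorn transitions propagate the marginal error linearly is the starting point of \cite{adm}. Lemma~\ref{lem-gap} goes back to R\'enyi's work on maximal correlation \cite{renyi}, and Hilbert--Schmidt conditions are used in this way for Gibbs samplers in \cite{sc,lwk}. For matrices, spectral descriptions of the asymptotic rate of the algorithm are due to Soules \cite{soules} and Knight \cite{knight}.

\subsection{Contributions}

The observation of this article is that the hypotheses of \cite{adm} force the Sinkhorn kernels to converge in operator norm. The time-varying stability problem then reduces to a spectral gap for one compact operator.

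\begin{itemize}
\item {\em A short proof.} The tools are the inequalities of Jensen and Pinsker, dominated convergence, weak compactness in $\LL_2$, and the compactness of Hilbert--Schmidt operators. No ergodic theorem and no earlier result on Sinkhorn's algorithm is used.
\smallskip
\item {\em Weaker hypotheses and an identified rate.} We only ask that $e^{W^V}$ and $e^{W_U}$ be square integrable. Local boundedness and compact sub-level sets play no role. The rate is governed by the maximal correlation of $\PP$.
\smallskip
\item {\em The range of weights.} The weighted total variation estimate in \cite[Theorem 2.3]{adm} is printed with the weight $e^{\delta V}$, while the proof given there yields $e^{\delta V/2}$. We prove it for $e^{\gamma V}$ with any $\gamma<\delta$, and we show that it can fail for $\gamma=\delta$.
\end{itemize}

\subsection{Outline of the article}

Section~\ref{sec-main} states the results. The central one, Theorem~\ref{th-main}, is proved in Section~\ref{sec-proof}. Section~\ref{sec-cons} deduces from it the stability theorems of \cite{adm}. The two appendices are not needed for these proofs. Appendix~\ref{app-explicit} provides explicit contraction constants, and Appendix~\ref{app-example} contains the counterexample.

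\subsection{Some basic notation}

We write $\mu(f)=\int f\,d\mu$, and $\mu\Sa$ for the image of a measure $\mu$ under a Markov transition $\Sa$. The $\LL_2$ norm is denoted by $\Vert\cdot\Vert_2$. The letter $c$ stands for a finite constant that does not depend on $n$ and may change from line to line. Given a positive weight $\psi$, a function $f$ and a signed measure $\sigma$, we set
$$
\Vert f\Vert_\psi=\sup |f|/\psi\quad\text{and}\quad \vertiii{\sigma}_\psi=|\sigma|(\psi).
$$
For a semi-metric $\varrho$, the Kantorovich cost $\WW_\varrho(\alpha,\beta)$ is the infimum of the integral of $\varrho$ over the couplings of $\alpha$ and $\beta$. A coupling that leaves the mass $\alpha\wedge\beta$ on the diagonal shows that
\begin{equation}\label{eq-kanto}
\varrho(y,y')\le\psi(y)+\psi(y')\ \text{ for all }y,y'\quad\Longrightarrow\quad \WW_\varrho(\alpha,\beta)\le\vertiii{\alpha-\beta}_\psi .
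\end{equation}
A $\Phi$-entropy is a functional $D_\Phi(\alpha,\beta)=\int\Phi(d\alpha/d\xi,d\beta/d\xi)\,d\xi$, where $\xi$ dominates $\alpha$ and $\beta$, and $\Phi$ is convex and positively homogeneous with $\Phi(1,1)=0$. It is jointly convex, and by Jensen's inequality it does not increase under Markov transitions.

\section{Statement of main results}\label{sec-main}

\subsection{Sinkhorn bridges}

To treat both half-steps of the algorithm at once, we let the parity of $n$ select the space:
$$
(E_n,\mu_n,g_n)=
\begin{cases}
(\YY,\ \nu_V,\ e^{W_U-W_\star})&\text{for even $n$,}\\
(\XX,\ \lambda_U,\ e^{W^V-W_\star})&\text{for odd $n$.}
\end{cases}
$$
Note that $g_n\ge1$. Starting from $\Pa_0$, the Sinkhorn bridges are defined by
$$
d\Pa_{n+1}=h_n^{-1}\,d\Pa_n,\quad\text{where $\pi_n$ is the $E_n$-marginal of $\Pa_n$ and}\quad h_n=\frac{d\pi_n}{d\mu_n}.
$$
The other marginal of $\Pa_n$ is $\mu_{n-1}$. For $n\ge1$, the measures $\Pa_{n-1}$ and $\Pa_n$ have the same conditional distribution $\Sa_n$ of the $E_n$-coordinate given the $E_{n-1}$-coordinate. Hence
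\begin{equation}\label{eq-swap}
\mu_{n-1}\Sa_n=\pi_n\quad\text{and}\quad\pi_{n-1}\Sa_n=\mu_n .
\end{equation}

\subsection{Some stability theorems}

Our only hypothesis, besides the standing ones, is
\begin{equation}\tag{$\Ha$}\label{H}
A:=\mu_0(g_0^2)\vee\mu_1(g_1^2)<\infty .
\end{equation}
For a pair $(X,Y)$ with law $\PP$, the maximal correlation is
$$
r=\sup\big\{\Cov(f(X),f'(Y))\ :\ \lambda_U(f^2)\le1,\ \nu_V(f'^{\,2})\le1\big\}.
$$

\begin{theo}\label{th-main}
Assume \eqref{H}. Then $r<1$, and for each $\rho\in\,]r,1[$ there is a constant $c$ such that, for all $n\ge1$,
\begin{equation}\label{eq-main}
|h_n-1|\vee|\log h_n|\le c\,\rho^n g_n\quad\text{and}\quad \Ent(\PP\,|\,\Pa_n)\le c\,\rho^{2n}.
\end{equation}
In addition,
\begin{equation}\label{eq-Lq}
\mu_n(|h_n-1|^q)\le c\,A^q\rho^n\quad\text{whenever } 1\le q\le n .
\end{equation}
\end{theo}

The next theorem is the stability theorem of \cite{adm}. For a weight $\psi$ on $\YY$, it concerns the estimates
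\begin{gather}
\Vert\log(d\pi_{2n}/d\nu_V)\Vert_\psi\vee\Ent(\PP\,|\,\Pa_{2n})\le c\,\rho^n,\label{eq-log}\\
\vertiii{\pi_{2n}-\nu_V}_\psi\vee\Vert\pi_{2n}-\nu_V\Vert_{\rm tv}\vee\WW_\varrho(\pi_{2n},\nu_V)\le c\,\rho^n,\label{eq-tv}
\end{gather}
for some $\rho\in\,]0,1[$ and for every semi-metric $\varrho$ as in \eqref{eq-kanto}.

\begin{theo}\label{th-adm}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] Suppose that $\delta U-W^V$ and $\delta V-W_U$ are bounded from below, and that
$$\lambda_U(e^{\delta U+W^V})\vee\nu_V(e^{\delta V+W_U})<\infty.$$
Then \eqref{eq-log} and \eqref{eq-tv} hold for all $n\ge1$ with $\psi=e^{\delta V}$.
\item[(b)] Suppose that $\frac\delta2U-W^V$ and $\frac\delta2V-W_U$ are bounded from below, and that
$$\lambda_U(e^{\delta U})\vee\nu_V(e^{\delta V})<\infty.$$
Let $\psi=e^{\gamma V}$ with $\gamma>0$. Then \eqref{eq-log} holds for all $n\ge1$ if $\gamma\ge\delta/2$. The estimate \eqref{eq-tv} holds for all $n$ beyond some $n_0$ if $\nu_V(e^{\gamma'V})<\infty$ for some $\gamma'>\gamma$, and so for every $\gamma<\delta$.
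\end{enumerate}
The same statements hold for $(\pi_{2n+1},\lambda_U)$, with $U$ in place of $V$ in the weights.
\end{theo}

The companion result for bounded costs \cite[Theorem 2.2]{adm} follows as well.

\begin{theo}\label{th-bounded}
If $W$ is bounded, there are $\rho\in\,]0,1[$ and $c$ such that, for every $\Phi$-entropy and every $n\ge0$,
$$
D_\Phi(\pi_{n+2},\mu_n)\le\rho\,D_\Phi(\pi_n,\mu_n),\qquad D_\Phi(\mu_n,\pi_{n+2})\le\rho\,D_\Phi(\mu_n,\pi_n),\qquad \Ent(\PP\,|\,\Pa_n)\le c\,\rho^n .
$$
Moreover, $\sup|\log h_n|\le c\,\rho^n$ for every $n\ge1$.
\end{theo}

The last estimate extends to $n=0$ only when $V$ is bounded, since here $h_0$ is comparable to $e^V$.

\subsection{Illustrations and comments}

\subsubsection*{Comparison with the original statements}
A locally bounded function with compact sub-level sets is bounded from below. Condition $\Ha_\delta(U,V)$ of \cite[Theorem 4.8]{adm} therefore implies the hypothesis of Theorem~\ref{th-adm}(a), and the assumptions of \cite[Theorem 2.3]{adm} imply that of Theorem~\ref{th-adm}(b).

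Two corrections to the printed form of \cite[Theorem 2.3]{adm} are unavoidable, as Appendix~\ref{app-example} shows. First, its integrability condition is printed with a minimum, which must be read as a maximum, as in Condition $\Ha'_\delta(U,V)$ of that article. Second, it asserts \eqref{eq-tv} for $\gamma=\delta$, which is false in general. Its assumptions give $\Ha_{\delta/2}(U,V)$, so what is proved there is the case $\gamma=\delta/2$. Part (b) gives \eqref{eq-log} exactly as printed. It gives \eqref{eq-tv} as printed unless $\delta$ is the largest exponent for which $e^{\delta V}$ is $\nu_V$-integrable.

\subsubsection*{Two examples}
If $\Qa(x,\cdot)=\Na(x,t)$ on $\RR$, $\nu$ is Lebesgue measure and the marginals are centered, then \eqref{H} says that $e^{x^2/t}$ is integrable for both marginals. For Gaussian tails this requires $t$ to be large enough, as in \cite{adm}. Small values of $t$ call for other methods, such as those of \cite{ccgt}.

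On $]0,1[$, the transition $\Qa(x,dy)\propto|x-y|\,dy$ is mentioned as an open case in \cite[Section 2.4]{adm}. Its cost is bounded from below, and can be given the value $0$ on the diagonal without changing the bridges. If the marginals have bounded positive densities, then $W^V$ and $W_U$ are bounded. Theorem~\ref{th-main} then shows that $\log h_n\to0$ uniformly and exponentially fast.

\section{Sinkhorn contraction properties}\label{sec-proof}

This section proves Theorem~\ref{th-main}, and \eqref{H} is in force. We bound the densities of the bridges, pass to the limit, and show that the limit contracts.

\subsection{Some a priori estimates}

Let $k=e^{W_\star-W}$, so that $0<k\le1$. We write the two arguments of a function on $\XX\times\YY$ in whichever order is convenient. For a function $f$ on $E_n$, define $Kf(z)=\int k(z,z')f(z')\,\mu_n(dz')$ on $E_{n+1}$. Set
$$
u_0=e^{V-W_\star}\quad\text{and}\quad u_{n+1}=1/Ku_n .
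$$
Then $u_1=1$, because $\Qa$ is Markov. By induction, the density $p_n$ of $\Pa_n$ with respect to $m=\lambda_U\otimes\nu_V$ and the marginal density $h_n$ are
\begin{equation}\label{eq-dens}
p_n(z,z')=u_n(z)\,k(z,z')\,u_{n+1}(z')\quad\text{and}\quad h_n=u_nKu_{n+1}=u_n/u_{n+2}.
\end{equation}

\begin{lem}\label{lem-bounds}
We have $A^{-1}\le u_n\le g_n$ for all $n\ge1$, and $\Ent(\mu_n\,|\,\pi_n)\to0$.
\end{lem}

\begin{proof}
We prove the bounds by induction, together with $\mu_n(\log u_n)\ge0$. All three inequalities hold for $u_1=1$. If they hold up to rank $n$, then $Ku_n\le\mu_n(g_n)\le A$, while Jensen's inequality gives
$$
\log Ku_n\ge-\log g_{n+1}+\mu_n(\log u_n)\ge-\log g_{n+1}.
$$
So the bounds hold for $u_{n+1}$. The mean of $\log u_{n+1}$ is nonnegative for $n=1$ because $u_2=1/K1\ge1$, and for $n\ge2$ because, by \eqref{eq-dens},
$$
\mu_{n+1}(\log u_{n+1})-\mu_{n-1}(\log u_{n-1})=\Ent(\mu_{n-1}\,|\,\pi_{n-1})\ge0 .
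$$
Finally, these differences telescope and $\mu_n(\log u_n)\le\log A$, so the entropies are summable.
\end{proof}

\subsection{Hilbert--Schmidt convergence}

\begin{lem}\label{lem-conv}
The bridge $\PP$ has a positive density $p\in\LL_2(m)$, and $\Vert p_n-p\Vert_2\to0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-bounds}, any subsequence has a further subsequence, of constant parity, along which $u_{n-1}$ converges weakly in $\LL_2$. As $k$ is bounded, $u_n=1/Ku_{n-1}$ converges pointwise along it. By dominated convergence, so does $u_{n+1}=1/Ku_n$. Hence $p_n$ converges pointwise to a positive function
$$p(x,y)=a(x)\,k(x,y)\,b(y),$$
where $\log a$ and $\log b$ are integrable by Lemma~\ref{lem-bounds}. The convergence also holds in $\LL_2(m)$, since $p_n(x,y)\le g_1(x)g_0(y)$.

It remains to identify $\Pa=p\,m$ with $\PP$. One marginal of $\Pa_n$ is exact, and the other tends to its target by Lemma~\ref{lem-bounds} and Pinsker's inequality. Thus $\Pa\in\Pi_{U,V}$. Next,
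$$
\log\frac{d\Pa}{d\Pa_0}(x,y)=\log a(x)+\log b(y)-\log u_2(y)-\log h_0(y).
$$
Each term is integrable for the corresponding marginal. For the last one, this holds because $\Ent(\nu_V\,|\,\pi_0)$ is at most the entropy of any coupling relative to $\Pa_0$, and so is finite. Therefore $\Ent(\Pa'\,|\,\Pa_0)$ and $\Ent(\Pa'\,|\,\Pa)$ differ by the same finite constant for all $\Pa'\in\Pi_{U,V}$, and $\Pa$ is the unique minimizer $\PP$. Since the limit does not depend on the subsequence, the whole sequence converges.
\end{proof}

By its definition, $r$ is the norm of the integral operator $T:\LL_2(\lambda_U)\to\LL_2(\nu_V)$ with kernel $p-1$. It is also the norm of the adjoint of $T$.

\begin{lem}\label{lem-gap}
We have $r<1$.
\end{lem}

\begin{proof}
The operator $T$ is Hilbert--Schmidt, hence compact, so it attains its norm at some $f$ with $\Vert f\Vert_2=1$. If $f$ is constant, then $r=0$. Otherwise $\Var(f(X)\,|\,Y)>0$, because $p>0$ makes the conditional law of $X$ equivalent to $\lambda_U$. It follows that
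\[
r^2=\Var\big(\EE[f(X)\,|\,Y]\big)=\Var f(X)-\EE\big[\Var(f(X)\,|\,Y)\big]<1 .\qedhere
\]
\end{proof}

\subsection{Exponential decays}

\begin{proof}[Proof of \eqref{eq-main}]
Let $n\ge2$. Since $u_{n-1}=u_{n+1}h_{n-1}$, we have
\begin{equation}\label{eq-key}
\frac1{u_{n+2}}-\frac1{u_n}=Ku_{n+1}-Ku_{n-1}=-K\big(u_{n+1}(h_{n-1}-1)\big).
\end{equation}
Multiply by $u_n$ and use that $h_{n-1}-1$ has mean zero:
$$
h_n(z)-1=-\int\big(p_n(z,z')-1\big)\big(h_{n-1}(z')-1\big)\,\mu_{n-1}(dz').
$$
Now write $p_n-1=(p-1)+(p_n-p)$. The norm of an integral operator is at most the $\LL_2$ norm of its kernel, so
\begin{equation}\label{eq-contract}
\Vert h_n-1\Vert_2\le\big(r+\Vert p_n-p\Vert_2\big)\,\Vert h_{n-1}-1\Vert_2 .
\end{equation}
The factor is eventually less than $\rho$ by Lemma~\ref{lem-conv}, and $h_1=1/u_3\le A$. Hence $\Vert h_n-1\Vert_2\le c\rho^n$.

Multiplying \eqref{eq-key} by $u_n$ and by $u_{n+2}$ gives $h_n-1$ and $1-h_n^{-1}$ respectively. Lemma~\ref{lem-bounds} and the Cauchy--Schwarz inequality then yield
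\begin{equation}\label{eq-point}
|h_n-1|\vee|h_n^{-1}-1|\le g_n\,\mu_{n-1}\big(g_{n-1}|h_{n-1}-1|\big)\le c\,\rho^ng_n .
\end{equation}
The final bound also holds for $n=1$, since $h_1\vee h_1^{-1}\le Ag_1$. As $|\log h|\le|h-1|\vee|h^{-1}-1|$, this proves the first estimate in \eqref{eq-main}.

Consequently the series in $\log(p/p_n)=-\sum_{j\ge n}\log h_j$ converges almost everywhere and in $\LL_1(\PP)$. Integrating it, and using $-\log h\le h^{-1}-1$, $\mu_j(h_j)=1$ and \eqref{eq-point}, we get
\[
\Ent(\PP\,|\,\Pa_n)=\sum_{j\ge n}\mu_j(-\log h_j)\le\sum_{j\ge n}\mu_j\big((h_j-1)(1-h_j^{-1})\big)\le c\,\rho^{2n}.\qedhere
\]
\end{proof}

\subsection{Higher moments}

The estimate \eqref{eq-Lq} is needed only for weights heavier than those reached in \cite{adm}.

\begin{proof}[Proof of \eqref{eq-Lq}]
Put $H_n=h_n\vee h_n^{-1}$. We claim that $H_n^n\le A^ng_n$, which we have seen for $n=1$. The Markov operators $f\mapsto u_{n+1}K(u_nf)$ and $f\mapsto u_{n+3}K(u_{n+2}f)$ send $h_n^{-1}$ to $h_{n+1}$ and $h_n$ to $h_{n+1}^{-1}$, respectively. Jensen's inequality for the power $n+1$ and the relation $u_n=u_{n+2}h_n$ give
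$$
h_{n+1}^{\,n+1}\le u_{n+1}K\big(u_{n+2}\,h_n^{-n}\big)\quad\text{and}\quad h_{n+1}^{-(n+1)}\le u_{n+3}K\big(u_n\,h_n^{n}\big).
$$
Both right-hand sides are at most $g_{n+1}\,\mu_n(g_nH_n^n)\le A^{n+1}g_{n+1}$, so the claim follows by induction. For $1\le q\le n$, the claim and \eqref{eq-main} imply
$$|h_n-1|^q\le c\rho^ng_n\,H_n^{q-1}\le c\,A^{q-1}\rho^ng_n^2,$$
and we integrate against $\mu_n$.
\end{proof}

\section{Weighted norms and bounded costs}\label{sec-cons}

\begin{proof}[Proof of Theorem~\ref{th-adm}]
We argue on $\YY$; the argument on $\XX$ is identical. In both cases $V$ is bounded from below, since $W_U\ge W_\star$. So $\psi$ is bounded away from zero, and by \eqref{eq-kanto} it is enough in \eqref{eq-tv} to bound
$$\vertiii{\pi_{2n}-\nu_V}_\psi=\nu_V(\psi\,|h_{2n}-1|).$$

(a) Here $g_0\le c\,\psi$ and $\nu_V(\psi g_0)<\infty$, so \eqref{H} holds. Dividing the pointwise estimate in \eqref{eq-main} by $\psi$ gives \eqref{eq-log}. Integrating it against $\psi\,d\nu_V$ gives \eqref{eq-tv}.

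(b) Here $g_0^2\le c\,e^{\delta V}$, so \eqref{H} holds. If $\gamma\ge\delta/2$, then $g_0\le c\,\psi$, and \eqref{eq-log} follows as before. If $\nu_V(e^{\gamma'V})<\infty$, then $\psi\in\LL_{\gamma'/\gamma}(\nu_V)$. Let $q$ be the exponent conjugate to $\gamma'/\gamma$. H\"older's inequality and \eqref{eq-Lq} give $\nu_V(\psi\,|h_{2n}-1|)\le c\,\rho^{2n/q}$ for $2n\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-bounded}]
The functions $g_n$ are bounded, so the estimates on $\log h_n$ and on $\Ent(\PP\,|\,\Pa_n)$ come from \eqref{eq-main} and, for $n=0$, from the standing assumption. For $n\ge1$, Lemma~\ref{lem-bounds} gives $p_n\ge\epsilon:=\frac12A^{-2}\inf k>0$. Hence $\Sa_n=\epsilon\mu_n+(1-\epsilon)\Sa_n'$ for a Markov transition $\Sa'_n$. By convexity we obtain Doeblin's contraction (compare \cite{dlm}),
$$
D_\Phi(\alpha\Sa_n,\beta\Sa_n)\le(1-\epsilon)\,D_\Phi(\alpha\Sa_n',\beta\Sa_n')\le(1-\epsilon)\,D_\Phi(\alpha,\beta).
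$$
Apply this at two consecutive steps, using \eqref{eq-swap}.
\end{proof}

\appendix

\section{Explicit contraction constants}\label{app-explicit}

The constant $c$ in Theorem~\ref{th-main} comes from a compactness argument. If computable constants are wanted, the following proposition can replace \eqref{eq-contract}. It depends only on Lemma~\ref{lem-bounds}, through the bounds
\begin{equation}\label{eq-kernel}
A^{-2}k(z,z')\le p_n(z,z')\le g_n(z)\,g_{n-1}(z'),\qquad n\ge1 .
\end{equation}
The use of a weight of the form $1+\kappa\varphi$ is due to Hairer and Mattingly \cite{hm}.

\begin{prop}\label{prop-explicit}
Let $\varphi_n\ge g_n$ be weights that depend only on the parity of $n$, with $\mu_n(g_n\varphi_n)<\infty$. Choose $R\ge1$ such that $\mu_n(g_n\varphi_n1_{\varphi_n>R})\le1/2$ for both parities, and set $\epsilon=A^{-2}e^{-16R}$ and $\kappa=\epsilon/(2R)$. Then, for all $n\ge1$ and every bounded signed measure $\sigma$ on $E_{n-1}$ with total mass zero,
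$$
\vertiii{\sigma\Sa_n}_{1+\kappa\varphi_n}\le(1-\epsilon/2)\,\vertiii{\sigma}_{1+\kappa\varphi_{n-1}} .
$$
\end{prop}

\begin{proof}
Let $f(z)=\int p_n(z,z')\,\sigma(dz')$ be the $\mu_n$-density of $\sigma\Sa_n$, and put $t=|\sigma|(1)$ and $s=|\sigma|(\varphi_{n-1})$. We have $\mu_n(|f|)\le t$, and $|f|\le s\,g_n$ by \eqref{eq-kernel}. Splitting according to whether $\varphi_n\le R$ gives
$$\mu_n(\varphi_n|f|)\le Rt+s/2 .$$
By \eqref{eq-kernel}, $p_n<\epsilon$ forces $-\log k>16R$. For fixed $z'$, Markov's inequality bounds the $\mu_n$-probability of this event by $\log g_{n-1}(z')/(16R)$. Therefore
$$
\mu_n\big(|p_n(\cdot,z')-\epsilon|\big)=1-\epsilon+2\mu_n\big((\epsilon-p_n(\cdot,z'))_+\big)\le1-\epsilon+\tfrac\kappa4\,\varphi_{n-1}(z').
$$
Since $\sigma$ has mass zero, $f$ is unchanged when $p_n$ is replaced by $p_n-\epsilon$. Thus $\mu_n(|f|)\le(1-\epsilon)t+\kappa s/4$. Adding the two estimates, we find
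\[
\mu_n\big((1+\kappa\varphi_n)|f|\big)\le(1-\epsilon/2)\,t+\tfrac34\kappa s\le(1-\epsilon/2)(t+\kappa s).\qedhere
\]
\end{proof}

By \eqref{eq-swap}, $\pi_n-\mu_n=-(\pi_{n-1}-\mu_{n-1})\Sa_n$. The choice $\varphi_n=g_n$ therefore bounds the middle term of \eqref{eq-point}, and gives \eqref{eq-main} with $\rho=1-\epsilon/2$ and a computable constant $c$. Under the hypothesis of Theorem~\ref{th-adm}(a), one can take for $\varphi_n$ multiples of $e^{\delta U}$ and $e^{\delta V}$. This recovers the contraction coefficient bounds of \cite{adm} for these models, including Corollary 4.9 there.

\begin{rmk}
Theorem 4.8 of \cite{adm} also records the drift and minorization conditions themselves. We do not need them, but they follow from \eqref{eq-kernel}. Splitting at level $R$ gives $\Sa_n(\varphi_n)\le\frac12\varphi_{n-1}+R$. If $\varphi_{n-1}(z_1)\vee\varphi_{n-1}(z_2)\le\ell$, Jensen's inequality gives
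$$
\mu_n\big(p_n(\cdot,z_1)\wedge p_n(\cdot,z_2)\big)\ge A^{-2}\mu_n\big(k(\cdot,z_1)\,k(\cdot,z_2)\big)\ge(A\ell)^{-2}.
$$
\end{rmk}

\section{The endpoint weight}\label{app-example}

We show that \eqref{eq-tv} can fail for $\gamma=\delta$ under all the assumptions of \cite[Theorem 2.3]{adm}. Take $\XX=\YY=\RR$, $\lambda_U=\nu_V=\Na(0,1)$, $\Qa(x,\cdot)=\Na(x,5)$ and $\delta=4/5$. Let $\lambda$ be Lebesgue measure, and define
$$
V(y)=\tfrac54\big(\tfrac12y^2-\log(1+y^2)\big)\quad\text{and}\quad\nu=e^{V}\,\Na(0,1).
$$
Then
$$
W(x,y)=\tfrac1{10}(y-x)^2+\tfrac18y^2-\tfrac54\log(1+y^2)+\tfrac12\log5
$$
is continuous and bounded from below. The functions $\frac\delta2U-W^V$ and $\frac\delta2V-W_U$ are continuous, and at infinity they are equivalent to $x^2/10$ and $y^2/40$. Both $e^{\delta U}$ and $\psi(y)=e^{\delta V(y)}=e^{y^2/2}/(1+y^2)$ are integrable for $\Na(0,1)$. So the assumptions hold.

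Each $\Pa_n$ is a centered Gaussian measure whose Lebesgue log-density has the cross term $xy/5$. Hence $\Sa_n$ is a linear Gaussian transition with a slope $\beta_n\ne0$. By \eqref{eq-swap}, the variances $v_n$ of $\pi_n$ satisfy
$$v_n-1=-\beta_n^2\,(v_{n-1}-1),\qquad v_0=6.$$
It follows that $v_{2n}>1$, so $\pi_{2n}(\psi)=\infty$ and $\vertiii{\pi_{2n}-\nu_V}_\psi=\infty$ for every $n$.

Now change $U$ to $x^4$ and $\lambda$ to $e^{U}\Na(0,1)$. The bridges are unchanged, and the assumptions still hold, except that only one of the two integrals in Theorem~\ref{th-adm}(b) is finite. Since $v_{2n+1}\neq1$, we have $\vertiii{\pi_{2n+1}-\lambda_U}_{e^{\gamma U}}=\infty$ for all $n$ and all $\gamma>0$. So the maximum in that hypothesis cannot be replaced by a minimum.

\begin{thebibliography}{99}

\bibitem{adm} O.~D. Akyildiz, P.~Del Moral and J.~Miguez. On the contraction properties of Sinkhorn semigroups. arXiv:2503.09887 (numbering of the revised version).

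\bibitem{carlier} G.~Carlier. On the linear convergence of the multimarginal Sinkhorn algorithm. {\em SIAM J. Optim.} 32 (2022), 786--794.

\bibitem{chen} Y.~Chen, T.~Georgiou and M.~Pavon. Entropic and displacement interpolation: a computational approach using the Hilbert metric. {\em SIAM J. Appl. Math.} 76 (2016), 2375--2396.

\bibitem{ccgt} A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235.

\bibitem{cdg} G.~Conforti, A.~Durmus and G.~Greco. Quantitative contraction rates for Sinkhorn's algorithm: beyond bounded costs and compact marginals. arXiv:2304.04451.

\bibitem{csiszar} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. {\em Ann. Probab.} 3 (1975), 146--158.

\bibitem{dj} P.~Del Moral and A.~Jasra. New trends in the stability of Sinkhorn semigroups. arXiv:2601.12633.

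\bibitem{dlm} P.~Del Moral, M.~Ledoux and L.~Miclo. On contraction properties of Markov kernels. {\em Probab. Theory Related Fields} 126 (2003), 395--420.

\bibitem{eckstein} S.~Eckstein. Hilbert's projective metric for functions of bounded growth and exponential convergence of Sinkhorn's algorithm. {\em Probab. Theory Related Fields} (2025).

\bibitem{el} S.~Eckstein and A.~Lakhal. Exponential convergence of general iterative proportional fitting procedures. arXiv:2502.20264.

\bibitem{franklin} J.~Franklin and J.~Lorenz. On the scaling of multidimensional matrices. {\em Linear Algebra Appl.} 114/115 (1989), 717--735.

\bibitem{gn} P.~Ghosal and M.~Nutz. On the convergence rate of Sinkhorn's algorithm. arXiv:2212.06000.

\bibitem{hm} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser (2011), 109--117.

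\bibitem{knight} P.~A. Knight. The Sinkhorn--Knopp algorithm: convergence and applications. {\em SIAM J. Matrix Anal. Appl.} 30 (2008), 261--275.

\bibitem{lwk} J.~S. Liu, W.~H. Wong and A.~Kong. Covariance structure and convergence rate of the Gibbs sampler with various scans. {\em J. Roy. Statist. Soc. Ser. B} 57 (1995), 157--169.

\bibitem{nutz} M.~Nutz. {\em Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University (2021).

\bibitem{nw} M.~Nutz and J.~Wiesel. Stability of Schr\"odinger potentials and convergence of Sinkhorn's algorithm. {\em Ann. Probab.} 51 (2023), 699--722.

\bibitem{renyi} A.~R\'enyi. On measures of dependence. {\em Acta Math. Acad. Sci. Hungar.} 10 (1959), 441--451.

\bibitem{ruschendorf} L.~R\"uschendorf. Convergence of the iterative proportional fitting procedure. {\em Ann. Statist.} 23 (1995), 1160--1174.

\bibitem{sc} M.~J. Schervish and B.~P. Carlin. On the convergence of successive substitution sampling. {\em J. Comput. Graph. Statist.} 1 (1992), 111--127.

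\bibitem{soules} G.~W. Soules. The rate of convergence of Sinkhorn balancing. {\em Linear Algebra Appl.} 150 (1991), 3--40.

\end{thebibliography}

\end{document}
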